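# Resampling ΔAUC: Uniformly Valid Inference for Nested Prediction Models

Claude

*Autonomous unpublished manuscript*

## Abstract

The gain in the area under the ROC curve (ΔAUC) is a standard measure of what new markers add to a fitted prediction model. However, available inference has at least one of the following limitations: (i) it ignores that the coefficients are estimated; (ii) it requires a correctly specified model, or coefficients fitted by maximizing the AUC itself; (iii) it tests for a zero gain but gives no confidence interval; or (iv) it fails when the markers are weak.

In this paper, we show that the empirical ΔAUC is exactly the inner product of two estimators that are jointly asymptotically normal, uniformly over a nonparametric class of distributions. From this factorization we construct a half-sampling confidence interval that needs no smoothing. It is uniformly asymptotically valid for zero, weak and strong markers, under misspecification, and for binary, ordinal or metric outcomes. Its length is of optimal order at every distribution in the class.

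We also determine the null behaviour of the DeLong test for nested logistic models. Under correct specification it is conservative for one marker, but its size tends to one as the number of pure noise markers grows. Under misspecification its asymptotic size is one already for a single marker.

***Keywords:*** AUC, concordance, nested models, DeLong test, misspecification, U-process, uniform validity, resampling

## 1 Introduction

*Incremental value* is the improvement of a prediction model when new markers are added to established predictors. In medical applications, it is commonly assessed by fitting two nested logistic regressions, computing the AUC of both fitted scores on the same data, and reporting the difference ΔAUC.

The conventional test for comparing two AUCs is that of DeLong et al. [6], which treats both scores as given. For nested fitted models, it has been found extremely conservative in simulations [7, 17, 21]. Demler et al. [7] traced this to the degeneracy of the underlying U-statistic. Seshan et al. [18] proposed a permutation reference distribution. Pepe et al. [15] showed that, for true risk functions, a zero gain is equivalent to the markers not being risk factors, so that a separate test is redundant. The main task is then to *estimate* the gain, which calls for a confidence interval that remains valid when the gain is small.

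Two lines of work come closest to this goal. Heller et al. [11] fitted both models by maximum rank correlation and obtained a weighted χ² limit for useless markers and a normal limit for useful ones. Their interval is based on the normal regime, and their analysis uses that the coefficients maximize the AUC, which logistic regression does not. Feng et al. [8] and Hsu and Lieli [13] obtained normal limits for general fitted and possibly misspecified scores. However, comparing two models in this way requires a positive asymptotic variance of the difference. Hsu and Lieli point out that this can fail for nested models and leave that case to future work.

Degeneracy has been handled in related problems. Shi [20] gave a uniformly valid test for likelihood comparisons, where the fitting and evaluation criteria coincide and are smooth. Williamson et al. [22] test oracle predictiveness by sample splitting at the rate $n^{-1/2}$. To our knowledge, no interval for the ΔAUC of nested fitted models has been shown to be valid uniformly across zero, weak and strong markers.

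In this paper, we close this gap. We (i) prove a uniform expansion of the empirical ΔAUC that covers all regimes, (ii) construct a uniformly valid resampling interval, (iii) show that the order of its length cannot be improved, and (iv) derive the null limit of the DeLong test. Our treatment of the empirical AUC uses the U-process decomposition that Sherman [19] applied to maximum rank correlation. The new step is to divide each AUC increment by the fitted coefficient of the marker that caused it. Although this coefficient may converge to zero, the ratio turns out to be a regular estimator. All results are asymptotic, for a fixed number of predictors.

**Paper Outline.** Section 2 introduces the models and the technical assumptions. Section 3 describes the factorization and the resampling interval. The DeLong test is analyzed in Section 4, and Section 5 gives two explicit examples. We conclude in Section 6. All proofs are in Appendix A.

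## 2 Preliminaries

### 2.1 Basic Definitions

We observe independent copies $O_1,\dots,O_n$ of $O=(Y,X)\sim P$, where $Y$ is real and $X=(X^{(1)},\dots,X^{(d)})'$ with $d=p+q$. The first $p$ components are the *baseline predictors*, which may include a constant. The last $q$ components are the *markers*, in an order fixed in advance. We write $\tilde O$ for an independent copy of $O$, $\mathbb P_n$ for the empirical measure, and $\mathbb G_n=\sqrt n(\mathbb P_n-P)$.

**Nested Working Models.** Let $\ell(y,\eta)$ be a loss that is convex in $\eta$ and has bounded second, third and fourth derivatives in $\eta$. Examples are the logistic loss $\log(1+e^\eta)-y\eta$ and the squared loss. Derivatives in $\eta$ are denoted by dots.

For $j=0,\dots,q$, let $V_j$ be the space of vectors $b\in\mathbb R^d$ whose last $q-j$ entries vanish. Let $\beta_j$ minimize $E\{\ell(Y,b'X)-\ell(Y,0)\}$ over $V_j$, and let $\hat\beta_j$ be its empirical counterpart. Thus $\beta_0$ is the baseline model and $\beta_q$ is the full model. None of the models has to be correct. We put $I(b)=E[\ddot\ell(Y,b'X)XX']$.

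**Placements and AUC.** Define the concordance kernel and its *placement function* by

$$h_b(o,\tilde o)=\mathbb 1\{\operatorname{sign}(y-\tilde y)\,b'(x-\tilde x)>0\},\qquad a_b(o)=E\,h_b(o,\tilde O).$$

Let $\kappa=P(Y\ne\tilde Y)$, and let $U_n$ denote the average over all pairs of distinct observations. We set

$$A(b)=\frac{E\,a_b(O)}{\kappa},\qquad \hat A(b)=\frac{U_nh_b}{U_n\mathbb 1\{y\ne\tilde y\}}.$$

For binary $Y$, these are the population and empirical AUC of the score $b'X$. For ordinal or metric $Y$, they are concordance probabilities. The target and its estimator are

$$\Delta=A(\beta_q)-A(\beta_0),\qquad \hat\Delta=\hat A(\hat\beta_q)-\hat A(\hat\beta_0).$$

Whenever an estimator is undefined, we set it to zero. This happens with probability tending to zero.

### 2.2 Technical Assumptions

Fix a constant $M\ge1$.

- **(A1)** $E|X|^6\le M$, $E|\dot\ell(Y,0)|^6\le M$ and $\kappa\ge1/M$.
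- **(A2)** Each $\beta_j$ exists with $|\beta_j|\le M$. All eigenvalues of $I(\beta_j)$ and of $E[\dot\ell(Y,\beta_j'X)^2XX']$ are at least $1/M$.
- **(A3)** Given $(Y,X^{(2)},\dots,X^{(d)})$, the predictor $X^{(1)}$ has a density that is bounded by $M$, together with its first two derivatives. Moreover, $\beta_j^{(1)}\ge1/M$ for all $j$.
- **(A4)** All eigenvalues of the matrix $\Sigma_P$ defined in Theorem 1 are at least $1/M$.

Assumptions (A1) and (A2) are moment and identification conditions for the fitted coefficients. Assumption (A3) asks for one continuous baseline predictor with a non-vanishing coefficient, whose sign is a convention. All other predictors and all markers may be discrete. Assumption (A4) excludes an asymptotic linear relation between the $2q$ estimators introduced below. Importantly, it does *not* require $\sqrt n(\hat\Delta-\Delta)$ to have a positive asymptotic variance, and no assumption bounds the marker coefficients away from zero.

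We denote the class of distributions satisfying (A1)–(A4) by $\mathcal P_M$. Throughout, $\alpha\in(0,1)$ and $z=\Phi^{-1}(1-\alpha/2)$.

### 2.3 The DeLong Test

Let $Y$ be binary, with $n_y$ observations and probability $\pi_y$ in class $y$. The empirical placement of observation $i$ is $\sum_l h_b(O_i,O_l)/n_{1-Y_i}$. Let $\hat d_i$ be its value at $b=\hat\beta_q$ minus its value at $b=\hat\beta_0$, and let $s_y^2$ be the sample variance of the $\hat d_i$ in class $y$. The DeLong test rejects $\mathcal H_0:\Delta=0$ if $|T_n|>z$, where

$$T_n=\hat\Delta/\sqrt{\hat v},\qquad \hat v=s_1^2/n_1+s_0^2/n_0 .$$

## 3 Resampling ΔAUC

**Motivation.** The limit law of $\hat\Delta$, and even its rate of convergence, changes when the markers become weak. We therefore do not resample $\hat\Delta$ directly. Instead, we write it as a known quadratic function of estimators whose behaviour is the same in all regimes, and we resample those.

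**Factorization.** Let $\gamma_j=\beta_j^{(p+j)}$ be the coefficient of the $j$-th marker in the $j$-th model, and let

$$\bar I_j=\int_0^1 I\big(\beta_{j-1}+s(\beta_j-\beta_{j-1})\big)\,ds .$$

Let $D_j\in V_j$ be the vector with $D_j^{(p+j)}=1$ for which the first $p+j-1$ entries of $\bar I_jD_j$ vanish. The score equations give $\beta_j-\beta_{j-1}=\gamma_jD_j$; see Section A.2. We define the *AUC slope* of marker $j$ and its estimator by

$$\psi_j=\int_0^1D_j'\nabla A(\beta_{j-1}+s\gamma_jD_j)\,ds,\qquad \hat\psi_j=\frac{\hat A(\hat\beta_j)-\hat A(\hat\beta_{j-1})}{\hat\gamma_j},$$

where $\hat\gamma_j=\hat\beta_j^{(p+j)}$. Note that $\psi_j$ is well defined also for $\gamma_j=0$. Put $\theta=(\gamma',\psi')'\in\mathbb R^{2q}$ and

$$Q(\theta)=\gamma'\psi=\theta'J\theta,\qquad J=\frac12\begin{pmatrix}0&\mathbf I_q\\ \mathbf I_q&0\end{pmatrix}.$$

Telescoping gives the exact identities

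$$\Delta=Q(\theta),\qquad\hat\Delta=Q(\hat\theta).\tag{1}$$

The second identity holds whenever the fits are unique, since $\hat\gamma_j=0$ then forces $\hat\beta_j=\hat\beta_{j-1}$. The following theorem is the basis of our procedure.

**Theorem 1.** *Under (A1)–(A3), there is a mean-zero function $\varphi_P=(\varphi^{\gamma\prime},\varphi^{\psi\prime})'$ with uniformly bounded third moments such that, for every $\varepsilon>0$,*

$$\sup_P P\big(|\sqrt n(\hat\theta-\theta)-\mathbb G_n\varphi_P|>\varepsilon\big)\longrightarrow0 .$$

*The supremum is over all $P$ satisfying (A1)–(A3). We write $\Sigma_P=E\,\varphi_P\varphi_P'$.*

The function $\varphi_P$ is given in (4) and (6). To see what Theorem 1 implies, consider a sequence of distributions with $\Sigma_P\to\Sigma$, and let $(G',K')'\sim\mathcal N(0,\Sigma)$. If $\sqrt n\,\theta\to(\bar\gamma',\bar\psi')'$, then (1) yields

$$n(\hat\Delta-\Delta)\xrightarrow{d}\bar\psi'G+\bar\gamma'K+G'K .$$

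If instead $\sqrt n|\theta|\to\infty$ and (A4) holds, the standardized error is asymptotically normal.

**Estimators.** We estimate $\Sigma_P$ by half-sampling, that is, by the delete-half jackknife [23]. Draw $m=\lfloor n/2\rfloor$ observations without replacement, compute $\hat\theta$ on them, call the result $\theta^*$, and set

$$Z^*=\sqrt{\frac{nm}{n-m}}\,(\theta^*-\hat\theta).$$

As in [14], we use quantiles rather than moments, because a ratio may have heavy tails. For $u\in\mathbb R^{2q}$, let $\hat\sigma(u)$ be the conditional median of $|u'Z^*|$ given the data, divided by $\Phi^{-1}(3/4)$. With unit vectors $e_r$, define

$$\hat\Sigma_{rs}=\tfrac14\{\hat\sigma(e_r+e_s)^2-\hat\sigma(e_r-e_s)^2\}.$$

**Theorem 2.** *Uniformly over $\mathcal P_M$, it holds that $\hat\Sigma-\Sigma_P\to0$ in probability. This remains true if the medians are computed from $B_n\to\infty$ independent half-samples.*

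**Resampling Interval.** Consider the ellipsoid

$$\mathcal E=\{t\in\mathbb R^{2q}:\ n(t-\hat\theta)'\hat\Sigma^{-1}(t-\hat\theta)\le z^2\}.$$

Its radius is the *univariate* normal quantile, whatever the number of markers. Let $\hat\tau_+$ be the sum of the positive eigenvalues of $\hat\Sigma J$, and let $\hat\tau_-$ be minus the sum of its negative eigenvalues. Our interval is $[L_n,U^+_n]$, where

$$L_n=\min_{t\in\mathcal E}Q(t)-\frac{\hat\tau_+}{n},\qquad U^+_n=\max_{t\in\mathcal E}Q(t)+\frac{\hat\tau_-}{n}.\tag{2}$$

If $\hat\Sigma$ is not positive definite, we report $[-1,1]$. Each endpoint is the value of a standard trust-region problem in dimension $2q$. For comparison, the delta-method standard error is $\hat s=\{\nabla Q(\hat\theta)'\hat\Sigma\nabla Q(\hat\theta)/n\}^{1/2}$.

**Theorem 3.** *The interval (2) has the following properties.*

*(a) Both limits are uniformly asymptotically valid:*

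$$\liminf_{n}\inf_{P\in\mathcal P_M}P(L_n\le\Delta)\ge1-\tfrac\alpha2,\qquad\liminf_{n}\inf_{P\in\mathcal P_M}P(\Delta\le U^+_n)\ge1-\tfrac\alpha2 .$$

*(b) Uniformly over $\mathcal P_M$, the endpoints equal $\hat\Delta\mp z\hat s+O_P(1/n)$, and the length is $O_P(|\theta|/\sqrt n+1/n)$.*

*(c) Along every sequence in $\mathcal P_M$ with $\sqrt n|\theta|\to\infty$, the coverage tends to exactly $1-\alpha$.*

Hence, uniform validity costs nothing to first order when the markers are strong, and the interval shrinks at the rate $1/n$ when $\theta=0$. Neither rate can be improved at any distribution.

**Theorem 4.** *Let $P\in\mathcal P_M$. Put $r_n=n^{-1/2}$ if $\theta(P)\ne0$, and $r_n=n^{-1}$ if $\theta(P)=0$. Let $C_n$ be any intervals with asymptotic coverage at least $1-\alpha$ uniformly over $\mathcal P_{2M}$. Then for each $\varepsilon>0$ there is $c>0$ such that*

$$\liminf_n P\big(\operatorname{length}(C_n)\ge c\,r_n\big)\ge1-2\alpha-\varepsilon .$$

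## 4 Size of the DeLong Test

In this section, $Y$ is binary and $P$ is a fixed distribution satisfying (A1)–(A3) with $\gamma=0$. All models then have the same coefficient vector $\beta$, so $\mathcal H_0:\Delta=0$ is true. Let $(G',K')'\sim\mathcal N(0,\Sigma_P)$, and let $\Omega$ be the covariance matrix of

$$\omega_j(O)=\frac1{\pi_Y}\Big\{\frac{D_j'\nabla a_\beta(O)}{\pi_{1-Y}}-\psi_j\Big\},\qquad j=1,\dots,q .$$

**Theorem 5.** *(a) If $\psi\ne0$, then $P(|T_n|>z)\to1$.*

*(b) If $\psi=0$, then $n\hat\Delta\xrightarrow dG'K$. If, in addition, $\Omega$ is nonsingular, then $T_n\xrightarrow dG'K/\sqrt{G'\Omega G}$.*

Section 5 shows that case (a) occurs. For a correct logistic model, the limit in (b) becomes explicit. We write $\eta=\beta'X$, $\mu=1/(1+e^{-\eta})$ and $v=\mu(1-\mu)$, and we denote the density of $\eta$ by $f$.

**Theorem 6.** *Suppose that the logistic loss is used and $P(Y=1\mid X)=\mu$. Then $\psi=0$, and the following holds.*

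*(a) Let $q=1$ and $\Omega>0$. Put $\rho=\operatorname{Corr}(\omega_1,\varphi^\gamma)$ and $\sigma^2=\operatorname{Var}(K)/\Omega$. Then $\rho>0$, $\ 0<\sigma^2\le1-\tfrac34\rho^2$, and*

$$P(|T_n|>z)\longrightarrow2\Phi(-z/\sigma)<\alpha .$$

*(b) Let the markers be independent standard normal variables that are independent of $Y$ and of the baseline predictors. Then*

$$T_n\xrightarrow d\frac\rho2\,\chi_q+\sqrt{1-\rho^2}\,N,\qquad\rho=\frac{E[vf(\eta)]}{\sqrt{E[v]\,E[vf(\eta)^2]}}>0,$$

*where $N$ is standard normal and independent of $\chi_q$. In particular, the limiting rejection probability tends to one as $q\to\infty$.*

Part (a) proves the conservativeness seen in simulations and quantifies it. Part (b) and Theorem 5(a) show that it offers no protection in general.

## 5 Examples

Both examples use the logistic loss and the baseline predictors $(W,1)$.

### 5.1 Noise Markers

Let $W\sim\mathcal N(0,1)$ and $\eta=sW$ with $s>0$, and let the markers be as in Theorem 6(b). Then $\theta=0$. Since $f(\eta)$ is not constant, we have $\rho<1$, and (8) below shows that $\Sigma_P$ is nonsingular. Thus $P\in\mathcal P_M$ for large $M$, and the interval (2) has length $O_P(1/n)$.

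As $s\to0$, $v$ tends to $1/4$, so that

$$\rho^2\longrightarrow\frac{(E\,\phi(W))^2}{E\,\phi(W)^2}=\frac{\sqrt3}2,$$

where $\phi$ is the standard normal density. At this value of $\rho$, the DeLong test with nominal level $5\%$ has limiting size about $0.1\%$ for one marker. For $q=20$, the mean of the limit law of $T_n$ already exceeds the critical value $1.96$.

### 5.2 A Misspecified Model

Let $\pi_1=1/2$, and let $W$ given $Y=y$ have the density $f_y$ of $\mathcal N(y-\frac12,1)$. The baseline model is then correct for $Y$ given $W$, with $\eta=W$. Put $w=f_0f_1/(f_0+f_1)$ and $\zeta(u)=e^{-u^2}-c$, with $c\in(0,1)$ chosen such that $\int\zeta w=0$. Let the single marker $Z$ be binary with

$$P(Z=1\mid W,Y)=\tfrac12+\tfrac12\big(Y-\tfrac12\big)\zeta(W).$$

Assumptions (A1)–(A3) hold for large $M$. We have $E[(Y-\mu)Z]=\frac14\int\zeta w=0$, so $\gamma=0$ and $\Delta=0$.

The function $A(b)$ depends only on $b^{(3)}/b^{(1)}$. Differentiating in $b^{(3)}$ gives

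$$\psi=\tfrac12\int\zeta f_0f_1=\tfrac12\int\zeta\,(f_0+f_1)\,w .$$

Both $\zeta(u)$ and $(f_0+f_1)(u)\propto e^{-u^2/2}\cosh(u/2)$ are strictly decreasing in $|u|$. Chebyshev's association inequality under the weight $w$ therefore gives $\psi>0$. By Theorem 5(a), the DeLong test rejects this true null hypothesis with probability tending to one.

## 6 Conclusion

We have proposed a confidence interval for the gain in AUC between nested fitted models. It uses only the fitted coefficients and the empirical AUCs, computed on the full sample and on half-samples.

**Mathematical Foundation.** The gain is an inner product of marker coefficients and AUC slopes, and both factors are uniformly asymptotically linear. This one fact yields the limit laws in all regimes, the validity of the interval, and the optimal order of its length.

**The DeLong Test.** For nested fitted models, the test is not merely conservative. Its asymptotic size can be far below or far above the nominal level, depending on the number of markers and on the specification.

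**Future Work.** Assumption (A3) excludes purely discrete baseline scores, for which an arbitrarily small marker coefficient breaks ties. Censored outcomes and a growing number of markers are not covered either. We have not studied the small-sample performance of (2).

## A Proofs

Uniform statements are proved along an arbitrary sequence of distributions in the relevant class, and $o_P$ and $O_P$ refer to such a sequence. Constants $C$ depend only on $M$, $d$ and $\ell$.

### A.1 Auxiliary Results

Let $\mathcal B=\{b:|b|\le2M,\ b^{(1)}\ge1/(2M)\}$. This set is convex and contains a ball of radius $1/(2M)$ around each $\beta_j$.

**Lemma 1.** *On $\mathcal B$, the derivatives of $b\mapsto a_b(o)$ of order $r=1,2,3$ exist and are bounded by $C(1+|x|)^r$. Moreover, for $b,c\in\mathcal B$,*

$$E\{h_b(o,\tilde O)-h_c(o,\tilde O)\}^2\le C(1+|x|)\,|b-c| .$$

*Proof.* We have $b'x>b'\tilde X$ if and only if $\tilde X^{(1)}<u(b)$, where

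$$u(b)=x^{(1)}+\sum_{r\ge2}\frac{b^{(r)}}{b^{(1)}}\big(x^{(r)}-\tilde X^{(r)}\big).$$

Let $F$ be the conditional distribution function of $\tilde X^{(1)}$ from (A3). Then

$$a_b(o)=E\big[\mathbb 1\{y>\tilde Y\}F(u(b))+\mathbb 1\{y<\tilde Y\}\{1-F(u(b))\}\big].$$

The first three derivatives of $u$ on $\mathcal B$ are bounded by $C(|x|+|\tilde X|)$, and those of $F$ by $M$. The chain rule and dominated convergence give the first claim. For the second, $h_b\ne h_c$ requires $\tilde X^{(1)}$ to lie between $u(b)$ and $u(c)$. This has conditional probability at most $M|u(b)-u(c)|$. ∎

**Lemma 2.** *Let $g_\xi$ be functions indexed by a ball of radius $1/C$ around $\xi_0$ in a Euclidean space. Suppose that $|g_\xi-g_{\xi'}|\le\Lambda|\xi-\xi'|$ with $E\Lambda^2\le C$, and that $\xi\mapsto Pg_\xi$ has a gradient that is bounded by $C$ and $C$-Lipschitz. If $\sqrt n(\hat\xi-\xi_0)=\mathbb G_n\varphi^\xi+o_P(1)$ with $E|\varphi^\xi|^2\le C$, then*

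$$\mathbb G_ng_{\hat\xi}=\mathbb G_ng_{\xi_0}+o_P(1),\qquad\sqrt n\,(Pg_{\hat\xi}-Pg_{\xi_0})=(\nabla_\xi Pg_{\xi_0})'\,\mathbb G_n\varphi^\xi+o_P(1).$$

*Proof.* The bracketing maximal inequality for Lipschitz classes [24, Example 19.7 and Corollary 19.35] gives

$$E\sup_{|\xi-\xi_0|\le r}|\mathbb G_n(g_\xi-g_{\xi_0})|\le Cr .$$

Taking $r=n^{-1/4}$ proves the first claim. The second is Taylor's formula. ∎

The Hoeffding decomposition reads

$$U_nh_b=2\,\mathbb P_na_b-Pa_b+R_n(b),\tag{3}$$

where $R_n(b)$ is the completely degenerate part of the U-statistic.

**Lemma 3.** *It holds that $\sup_{b\in\mathcal B}|R_n(b)|=O_P(1/n)$. Moreover,*

$$\sup\{|R_n(b)-R_n(c)|:\ b,c\in\mathcal B,\ |b-c|\le n^{-1/4}\}=o_P(1/n).$$

*Proof.* We use the local maximal inequality of Chen and Kato [5, Corollary 5.3] in the following form. Consider a pointwise measurable VC type class of symmetric kernels of order two, bounded by one and with $L^2(P^2)$-norms at most $\sigma\le1$. The expected supremum of the degenerate parts of their U-statistics is at most

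$$\frac{C'}n\Big\{\sigma\log\frac e\sigma+\frac1{\sqrt n}\log^2\frac e\sigma\Big\},$$

where $C'$ depends only on the VC characteristics.

The kernels $h_b$ belong to the class

$$\mathcal K=\big\{\mathbb 1\{\operatorname{sign}(y-\tilde y)\,b'(x-\tilde x)>t\}:b\in\mathbb R^d,\ t\in\mathbb R\big\}.$$

This class is pointwise measurable and has VC dimension at most $d+1$. The choice $\sigma=1$ gives the first claim. For the second, apply the inequality to the differences of members of $\mathcal K$ that have norm less than $\sigma=Cn^{-1/8}$. By Lemma 1, these include all $h_b-h_c$ in question. ∎

### A.2 Proof for Theorem 1

**Coefficients.** Let $I_j$ be the leading $(p+j)\times(p+j)$ block of $I(\beta_j)$, and let $X_{[j]}$ consist of the first $p+j$ predictors. By (A1) and the boundedness of $\dddot\ell$, uniformly for bounded $u\in V_j$,

$$n\,\mathbb P_n\big\{\ell(Y,(\beta_j+u/\sqrt n)'X)-\ell(Y,\beta_j'X)\big\}=u'\mathbb G_n\{\dot\ell(Y,\beta_j'X)X\}+\tfrac12u'I(\beta_j)u+o_P(1).$$

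The left side is convex in $u$, and the quadratic on the right is strongly convex by (A2). Hence their minimizers differ by $o_P(1)$ [12]. This gives $\sqrt n(\hat\beta_j-\beta_j)=\mathbb G_n\varphi^{\beta_j}+o_P(1)$, where

$$\varphi^{\beta_j}=-I_j^{-1}\dot\ell(Y,\beta_j'X)X_{[j]}\ \text{ (padded with zeros)},\qquad\varphi^\gamma_j=(\varphi^{\beta_j})^{(p+j)} .\tag{4}$$

With probability tending to one, the empirical Hessian is positive definite at $\hat\beta_j$, so the fit is unique. Assumptions (A1) and (A2) give $E|\varphi^{\beta_j}|^3\le C$ and $\operatorname{Var}\varphi_j^\gamma\ge1/C$.

**Directions.** Fix $j\ge1$. The first $p+j-1$ entries of the expected score vanish at both $\beta_{j-1}$ and $\beta_j$. Integrating the derivative of the score along the segment between them shows that the same entries of $\bar I_j(\beta_j-\beta_{j-1})$ vanish.

The map $I(\cdot)$ is Lipschitz and positive semidefinite. Together with (A2), this bounds the eigenvalues of $\bar I_j$ below by $1/C$. Consequently, $D_j$ is unique, bounded and a smooth function of $\bar I_j$, and $\beta_j-\beta_{j-1}=\gamma_jD_j$.

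Apply Lemma 2 to the entries of $XX'\int_0^1\ddot\ell(Y,(b+s(c-b))'X)\,ds$, with parameter $(b,c)$ and $\Lambda=C|X|^3$. It shows that the empirical version of $\bar I_j$ is asymptotically linear. The empirical score equations then give $\hat\beta_j-\hat\beta_{j-1}=\hat\gamma_j\hat D_j$ with probability tending to one, where $\hat D_j$ is the same smooth function of the empirical matrix. By the delta method, $\hat\xi=(\hat\beta_{j-1},\hat\gamma_j,\hat D_j)$ is asymptotically linear for $\xi_j=(\beta_{j-1},\gamma_j,D_j)$, with an influence function satisfying $E|\varphi^{\xi}|^3\le C$.

**Slopes.** For $\xi=(b,t,D)$ near $\xi_j$, define

$$g_\xi(o)=\int_0^1D'\nabla a_{b+stD}(o)\,ds .$$

Then $t\,g_\xi=a_{b+tD}-a_b$ and $Pg_{\xi_j}=\kappa\psi_j$. By (3), on the event $\hat\gamma_j\ne0$,

$$\frac{U_nh_{\hat\beta_j}-U_nh_{\hat\beta_{j-1}}}{\hat\gamma_j}=2\,\mathbb P_ng_{\hat\xi}-Pg_{\hat\xi}+\frac1{\sqrt n}\cdot\frac{n\{R_n(\hat\beta_j)-R_n(\hat\beta_{j-1})\}}{\sqrt n\,\hat\gamma_j}.\tag{5}$$

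We claim that $P(\hat\gamma_j=0)\to0$ and that the last fraction is $o_P(1)$. It suffices to treat subsequences along which $\sqrt n|\gamma_j|$ converges in $[0,\infty]$.

- If the limit is infinite, the numerator is $O_P(1)$ by Lemma 3, and $\sqrt n|\hat\gamma_j|\to\infty$ in probability.
- If the limit is finite, then $|\hat\beta_j-\hat\beta_{j-1}|=O_P(n^{-1/2})$, so the numerator is $o_P(1)$ by Lemma 3. Along a further subsequence, $\sqrt n\hat\gamma_j$ converges in law to a normal variable with positive variance, by Lyapunov's theorem. Hence its reciprocal is $O_P(1)$.

This proves the claim.

By Lemma 1, the functions $g_\xi$ satisfy the conditions of Lemma 2 with $\Lambda=C(1+|x|)^2$. Thus (5) equals

$$\kappa\psi_j+n^{-1/2}\,\mathbb G_n\{2g_{\xi_j}+(\nabla_\xi Pg_{\xi_j})'\varphi^\xi\}+o_P(n^{-1/2}).$$

Finally, $U_n\mathbb 1\{y\ne\tilde y\}=\kappa+2(\mathbb P_n-P)k+O_P(1/n)$ with $k(o)=P(\tilde Y\ne y)$. Dividing by this quantity gives $\sqrt n(\hat\psi_j-\psi_j)=\mathbb G_n\varphi_j^\psi+o_P(1)$, where

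$$\varphi_j^\psi=\frac1\kappa\Big\{2(g_{\xi_j}-Pg_{\xi_j})+(\nabla_\xi Pg_{\xi_j})'\varphi^\xi-2\psi_j(k-\kappa)\Big\}.\tag{6}$$

Its third moment is bounded because $|g_{\xi_j}(o)|\le C(1+|x|)$. ∎

### A.3 Proof for Theorem 2

Pass to a subsequence with $\Sigma_P\to\Sigma$, which is positive definite by (A4). Unconditionally, a half-sample is an independent sample of size $m$ from $P$. Applying Theorem 1 to it and to the full sample gives

$$Z^*=\sqrt{\frac{nm}{n-m}}\,(\mathbb P_m^*-\mathbb P_n)\varphi_P+o_P(1),$$

where $\mathbb P_m^*$ is the empirical measure of the half-sample. By Markov's inequality, the remainder is also negligible conditionally on the data, in probability.

Given the data, the leading term is a scaled and centered mean under sampling without replacement. Its covariance is the sample covariance of the $\varphi_P(O_i)$. Bounded third moments imply that this covariance tends to $\Sigma$ and that $\max_i|\varphi_P(O_i)|=o_P(\sqrt n)$. Under these two conditions, the finite-population central limit theorem [10] shows that the conditional law of $u'Z^*$ tends to $\mathcal N(0,u'\Sigma u)$ in probability.

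For $u\ne0$, the limit law of $|u'Z^*|$ has a unique median. Hence $\hat\sigma(u)^2\to u'\Sigma u$ in probability, and this is trivial for $u=0$. Polarization gives $\hat\Sigma\to\Sigma$. The empirical distribution function of $B_n$ draws has conditional variance at most $1/(4B_n)$ at each point, so the same argument covers the Monte Carlo version. ∎

### A.4 Proof for Theorem 3

Let $\mathcal N$ denote the standard Gaussian measure on $\mathbb R^{2q}$. We use three published results.

- **(G1)** If $F$ is convex and integrable, then $\mathcal N(F\le\int F\,d\mathcal N)\ge1/2$ [9].
- **(G2)** For a Borel set $S$ and $r\ge0$, $\mathcal N(\operatorname{dist}(\cdot,S)\le r)\ge\Phi(\Phi^{-1}(\mathcal N(S))+r)$ [4].
- **(G3)** Weak convergence to $\mathcal N$ holds uniformly over convex Borel sets [16].

**Part (a).** Pass to a subsequence with $\Sigma_P\to\Sigma$. By Theorem 1, $x_n=\Sigma^{-1/2}\sqrt n(\hat\theta-\theta)$ converges in law to $\mathcal N$.

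Let $\Gamma_+$ be the positive part of $\Gamma=\Sigma^{1/2}J\Sigma^{1/2}$, and put $\tau_+=\operatorname{tr}\Gamma_+$. Since $\Gamma$ has $q$ positive eigenvalues, $\tau_+>0$. By Theorem 2, $\hat\tau_+\to\tau_+$ in probability. With $\nu_n=\sqrt n\,\Sigma^{1/2}J\theta$, which need not be bounded, we have

$$n\{Q(\theta+\Sigma^{1/2}x/\sqrt n)-Q(\theta)\}=2\nu_n'x+x'\Gamma x\le F_n(x):=2\nu_n'x+x'\Gamma_+x .$$

The function $F_n$ is convex, vanishes at zero and has Gaussian mean $\tau_+$. By (G1), the closed convex set $S_n=\{F_n\le\tau_+\}$ satisfies $\mathcal N(S_n)\ge1/2$.

Fix $\lambda\in(0,1)$. Convexity gives $F_n\le\lambda\tau_+$ on $\lambda S_n$, and a change of variables gives $\mathcal N(\lambda S_n)\ge\lambda^{2q}/2$. The set $\{\operatorname{dist}(\cdot,\lambda S_n)\le\lambda z\}$ is convex, so (G2) and (G3) yield

$$\liminf_nP\{\operatorname{dist}(x_n,\lambda S_n)\le\lambda z\}\ge\Phi\big(\Phi^{-1}(\lambda^{2q}/2)+\lambda z\big).\tag{7}$$

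With probability tending to one, $\hat\tau_+\ge\lambda\tau_+$ and $\Sigma^{1/2}\hat\Sigma^{-1}\Sigma^{1/2}\preceq\lambda^{-2}\mathbf I$. Suppose that these two inequalities and the event in (7) hold. Choose $x\in\lambda S_n$ with $|x-x_n|\le\lambda z$, and put $t=\theta+\Sigma^{1/2}x/\sqrt n$. Then $t\in\mathcal E$ and $Q(t)\le\Delta+\hat\tau_+/n$, so $L_n\le\Delta$.

As $\lambda\uparrow1$, the right side of (7) tends to $\Phi(z)=1-\alpha/2$. The upper limit follows by replacing $J$ with $-J$.

**Part (b).** For $\hat\theta+u\in\mathcal E$, we have $Q(\hat\theta+u)=\hat\Delta+\nabla Q(\hat\theta)'u+Q(u)$ with $|Q(u)|\le z^2\|\hat\Sigma\|/n$. The linear term ranges over $[-z\hat s,z\hat s]$. The claim follows from $\hat\tau_\pm=O_P(1)$ and $|\nabla Q(\hat\theta)|=|\hat\theta|\le|\theta|+O_P(n^{-1/2})$.

**Part (c).** Put $s^2=\nabla Q(\theta)'\Sigma_P\nabla Q(\theta)/n$. By (A4), $s^2\ge|\theta|^2/(Mn)$, so $ns\to\infty$ and $\hat s/s\to1$ in probability. Since $\hat\Delta-\Delta=\nabla Q(\theta)'(\hat\theta-\theta)+O_P(1/n)$, Theorem 1 shows that $(\hat\Delta-\Delta)/s$ is asymptotically standard normal. Now apply part (b). ∎

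### A.5 Proof for Theorem 4

Centered smooth functions with compact support are dense in the space of mean-zero square-integrable functions, and $\Sigma_P$ is invertible. We can therefore choose an $\mathbb R^{2q}$-valued function $\chi$ with such components for which $B=E[\varphi_P\chi']$ is invertible. For $u\in\mathbb R^{2q}$ and large $n$, define

$$dP_{n,u}=(1+u'\chi/\sqrt n)\,dP .$$

The expected loss under $P_{n,u}$ and its first two derivatives converge locally uniformly to those under $P$. By convexity and (A2), the coefficients $\beta_j$ converge as well. The conditional density in (A3) is multiplied by a factor that tends uniformly to one, and whose first two derivatives tend uniformly to zero. Hence (A1)–(A3) hold for $P_{n,u}$ with constant $2M$ when $n$ is large.

The log-likelihood ratio of the sample equals $u'\mathbb G_n\chi-\frac12E(u'\chi)^2+o_P(1)$. By Theorem 1 and Le Cam's third lemma [24, Example 6.7],

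$$\sqrt n(\hat\theta-\theta(P))\xrightarrow d\mathcal N(Bu,\Sigma_P)\quad\text{under }P_{n,u}.$$

On the other hand, Theorem 1 shows that $\sqrt n(\hat\theta-\theta(P_{n,u}))$ tends to $\mathcal N(0,\Sigma')$ along any subsequence with $\Sigma_{P_{n,u}}\to\Sigma'$. The two sequences differ by a deterministic vector. It follows that $\Sigma'=\Sigma_P$ and $\sqrt n\{\theta(P_{n,u})-\theta(P)\}\to Bu$. In particular, $P_{n,u}\in\mathcal P_{2M}$ for large $n$.

If $\theta(P)\ne0$, choose $u$ with $\nabla Q(\theta(P))'Bu>0$. If $\theta(P)=0$, choose $u$ with $Q(Bu)>0$. In both cases, (1) gives $\{\Delta(P_{n,u})-\Delta(P)\}/r_n\to2c$ for some $c>0$.

The χ²-divergence between the two laws of the sample is at most $\exp\{E(u'\chi)^2\}-1$. After scaling $u$ down, their total variation distance is thus at most $\varepsilon$. Then $C_n$ contains both $\Delta(P)$ and $\Delta(P_{n,u})$ with $P$-probability at least $1-2\alpha-\varepsilon-o(1)$. ∎

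### A.6 Proof for Theorem 5

We first expand the DeLong variance. Since $\gamma=0$, Section A.2 gives

$$\hat\delta:=\hat\beta_q-\hat\beta_0=\sum_j\hat\gamma_jD_j+o_P(n^{-1/2})=O_P(n^{-1/2}).$$

By definition, $\hat d_i=(n/n_{1-Y_i})\,\mathbb P_n\{h_{\hat\beta_q}(O_i,\cdot)-h_{\hat\beta_0}(O_i,\cdot)\}$.

The functions $h_b(o,\cdot)$, indexed by both $b$ and $o$, are indicators of unions of two intersections of two half-spaces. They form a VC class and hence a $P$-Donsker class. By (A1), $\max_i|X_i|=O_P(n^{1/6})$. By Lemma 1, the squared $L^2(P)$-norms of the $n$ differences above are therefore uniformly $O_P(n^{-1/3})$. Asymptotic equicontinuity allows us to replace $\mathbb P_n$ by $P$, with an error that is $o_P(n^{-1/2})$ uniformly in $i$. Taylor's formula and Lemma 1 then give

$$\sqrt n\,\hat d_i=\frac n{n_{1-Y_i}}\,\sqrt n\,\hat\delta'\nabla a_\beta(O_i)+\epsilon_i,\qquad\frac1n\sum_i\epsilon_i^2=o_P(1).$$

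In each class, $D_j'\nabla a_\beta(O)/\pi_{1-Y}$ has mean $D_j'\nabla A(\beta)=\psi_j$. The law of large numbers yields

$$n^2\hat v=(\sqrt n\hat\gamma)'\,\Omega\,(\sqrt n\hat\gamma)+o_P(1).$$

The covariance of $G$ is nonsingular. Indeed, all $\varphi_j^\gamma$ are linear combinations of the entries of $\dot\ell(Y,\beta'X)X$, their coefficients form a triangular system with non-zero diagonal, and (A2) applies.

If $\psi\ne0$, then $\sqrt n\hat\Delta\to\psi'G$ in law, and this limit has no atom at zero. Since $\sqrt{\hat v}=O_P(1/n)$, part (a) follows. If $\psi=0$, then $n\hat\Delta=(\sqrt n\hat\gamma)'(\sqrt n\hat\psi)$, and part (b) follows from Theorem 1 and the continuous mapping theorem. ∎

### A.7 Proof for Theorem 6

Let $\bar x(\eta)=E[X\mid\eta]$, and let $S=(Y-\mu)X$ be the logistic score, so that $I(\beta)=E[SS']$.

**Derivatives of the AUC.** For a case, $a_b(o)=E[(1-\tilde\mu)\mathbb 1\{b'(x-\tilde X)>0\}]$. For a control, $a_b(o)=E[\tilde\mu\,\mathbb 1\{b'(\tilde X-x)>0\}]$. Differentiating as in Lemma 1 gives

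$$\nabla a_\beta(O)=(Y-\mu)f(\eta)\{X-\bar x(\eta)\}.$$

This has mean zero. Hence $\nabla A(\beta)=0$, $\psi=0$ and $\omega_j=D_j'\nabla a_\beta/(\pi_0\pi_1)$.

For the Hessian, put $\Xi=X-\tilde X$. For $c\in\mathcal B$ and a continuous function $w(x,\tilde x)$ of at most quadratic growth, define

$$\nu_c(w)=E\big[w(X_c,\tilde X)\,\varrho(X_c^{(1)})\big]/c^{(1)} .$$

Here $\varrho$ is the conditional density of $X^{(1)}$ given the other predictors, and $X_c$ is $X$ with its first entry changed so that $c'X_c=c'\tilde X$. By dominated convergence, $\nu_c(w)$ is continuous in $c$. Furthermore,

$$\nu_\beta(w)=\int E[w\mid\eta=\tilde\eta=t]\,f(t)^2\,dt .$$

Exchanging $O$ and $\tilde O$ shows that $\kappa A(c)$ equals $E[(\mu-\tilde\mu)\mathbb 1\{c'\Xi>0\}]$ plus a constant. Differentiating the inner integral over $X^{(1)}$ gives $\kappa\nabla A(c)=\nu_c((\mu-\tilde\mu)\Xi)$.

On the hyperplane $c'\Xi=0$, we have $\mu-\tilde\mu=\bar v\,\beta'\Xi=-\bar v\,\Xi'(c-\beta)$, where $\bar v$ is the average of the derivative of the logistic function between $\tilde\eta$ and $\eta$. Letting $c\to\beta$ and using $\kappa=2\pi_0\pi_1$, we obtain

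$$H:=\nabla^2A(\beta)=-\frac{\nu_\beta(\bar v\,\Xi\Xi')}{\kappa}=-\frac{E[vf(\eta)\operatorname{Cov}(X\mid\eta)]}{\pi_0\pi_1}=-\frac{E[\nabla a_\beta\,S']}{\pi_0\pi_1}.$$

**Influence Functions.** Since $\gamma_j=\psi_j=0$ and $\nabla A(\beta)=0$, formula (6) reduces to

$$\varphi_j^\psi=\omega_j+D_j'H\varphi^{\beta_{j-1}}+\tfrac12D_j'HD_j\,\varphi_j^\gamma .$$

Put $S_j=D_j'S$. This is the residual of the $(p+j)$-th score after $L^2(P)$-projection on the preceding scores, and $\varphi_j^\gamma=S_j/E S_j^2$.

Decompose $\omega_j=\omega_j^0+\omega_j^{\parallel}+\omega_j^{\perp}$ orthogonally into its projection on the preceding scores, its projection on $S_j$, and the rest. The formula for $H$ gives $D_j'H\varphi^{\beta_{j-1}}=-\omega_j^0$ and $D_j'HD_j\varphi_j^\gamma=-\omega_j^\parallel$. Therefore,

$$\varphi_j^\psi=\tfrac12\,\omega_j^\parallel+\omega_j^\perp .\tag{8}$$

**Part (a).** We have

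$$\Omega=\frac{E[vf(\eta)^2\operatorname{Var}(D_1'X\mid\eta)]}{(\pi_0\pi_1)^2},\qquad E[\omega_1S_1]=\frac{E[vf(\eta)\operatorname{Var}(D_1'X\mid\eta)]}{\pi_0\pi_1}.$$

Thus $\Omega>0$ implies $\rho>0$. Since $E(\omega_1^\parallel)^2=\rho^2\Omega$, equation (8) gives $\rho^2/4\le\sigma^2\le1-\frac34\rho^2$. For $q=1$, Theorem 5(b) gives $|T_n|\to|K|/\sqrt\Omega$ in law, and $K/\sqrt\Omega\sim\mathcal N(0,\sigma^2)$.

**Part (b).** Here $D_j=e_{p+j}$, and

$$S_j=(Y-\mu)X^{(p+j)},\qquad\omega_j=\frac{f(\eta)S_j}{\pi_0\pi_1}.$$

It follows that $\omega_j^0=0$, that $\Omega=\Omega_1\mathbf I_q$ with $\Omega_1>0$, and that $\operatorname{Corr}(\omega_j,S_j)=\rho$. Functions that belong to different markers are orthogonal.

By (8), we may thus write $G$ as a positive multiple of $N_1$, and $K=\sqrt{\Omega_1}\,(\frac\rho2N_1+\sqrt{1-\rho^2}\,N_2)$, with independent standard normal vectors $N_1,N_2\in\mathbb R^q$. Theorem 5(b) gives

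$$T_n\xrightarrow d\frac\rho2|N_1|+\sqrt{1-\rho^2}\,\frac{N_1'N_2}{|N_1|}.$$

The last ratio is standard normal and independent of $N_1$. Finally, $\rho$ does not depend on $q$, while $\chi_q\to\infty$ in probability. ∎
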